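\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amscd,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title[Semi-orthogonal decompositions of augmented derived categories]
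{Semi-orthogonal decompositions of augmented derived categories of varieties with ordinary double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the vanishing assumption from Kawamata's decomposition theorem by adjoining finitely many exceptional objects to the derived category. We then determine, in every dimension, which projective varieties with ordinary double points have a decomposition in this sense.
\end{abstract}

\maketitle

14F08, 14B05, 19D55

\tableofcontents

\section{Introduction}

The derived category $D^b(X) = D^b(\mathrm{coh}(X))$ of a singular projective variety lacks the finiteness properties of the smooth case. The defect is measured by the quotient $\Dsg(X) = D^b(X)/\Perf(X)$, and one would like to confine it to a component which is described by linear algebra.

Kawamata did this for a Gorenstein variety $X$ (\cite{Ka} Theorem 5.1). Let $F$ be a coherent sheaf which is a perfect complex, and let $R = \End(F)$. He assumes that $\Hom(F,F[p]) = 0$ for $p \ne 0$, that $F$ is flat over $R$, and that the category $T$ generated by $F$ contains a maximal Cohen-Macaulay generator of $\Dsg(X)$. He obtains a semi-orthogonal decomposition (SOD)
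\[
D^b(X) = \langle T^{\perp},T \rangle, \qquad T \cong D^b(R) = D^b(\text{mod-}R), \qquad T^{\perp} \subset \Perf(X)
\]
with $T^{\perp}$ saturated. We call this a {\em Kawamata decomposition}. On a $3$-fold with one non-$\Q$-factorial ordinary double point (ODP), he constructs $F$ from two divisors which satisfy vanishing conditions, and $R$ is then a $4$-dimensional algebra (\cite{Ka} Theorem 6.1).

Kalck, Pavic and Shinder showed that a Kawamata decomposition forces $K_{-1}(X) = 0$ (\cite{KPS}). For a $3$-fold with ODP's this means that $X$ is {\em maximally non-factorial}, i.e., that $\Cl(X) \to \bigoplus_P \Cl(\hat{\cO}_{X,P})$ is surjective. The known sufficient conditions are of a different nature. Kuznetsov and Shinder (\cite{KS}) absorb ODP's of any dimension into dg algebras, starting from a suitable exceptional collection on a resolution. They find such a collection when $X$ is a maximally non-factorial $3$-fold with one ODP and $H^{>0}(\cO_X) = 0$. Kalck and Pavic treat cone singularities under a similar assumption (\cite{KP}), and nodal del Pezzo $3$-folds are treated in \cite{PS} and \cite{Xie}.

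In this paper we close the gap between necessary and sufficient conditions after a stabilization. An {\em augmentation} of $D^b(X)$ is obtained by gluing finitely many exceptional objects to it along perfect objects, as happens when a smooth point is blown up. This changes neither $\Dsg(X)$ nor $K_{-1}(X)$, and $D^b(X)$ remains a semi-orthogonal component.

\vskip 1pc

We define augmentations in \S2 and recall some $K$-theory in \S3. In \S4 we prove:

\begin{Thm}[= Theorem~\ref{main}]
Let $X$ be a Gorenstein projective variety, let $R$ be a finite dimensional algebra with semi-simple quotient $S$, and let $F$ be a perfect complex on $X$ with an action of $R$. Assume that $L = S \otimes^L_R F$ is bounded and generates $\Dsg(X)$, and that $\Ext^p_R(S,S) \to \Ext^p_X(L,L)$ is bijective for $p \gg 0$. Then an augmentation of $D^b(X)$ has a Kawamata decomposition with algebra $R$. Conversely, such a decomposition implies the existence of such an $F$.
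\end{Thm}

The assumption on $\Ext^p$ is local along the singular locus. The number of adjoined objects is bounded explicitly, and it is zero if $\RHom(F,F) = R$. Thus Kawamata's theorem is a special case.

In \S5 we pass from formal neighborhoods of the singular points to $X$:

\begin{Thm}[= Theorem~\ref{local}]
Let $X$ be a Gorenstein projective variety with isolated singularities whose Hochschild homology vanishes in degrees $\le -2$. Assume that each singularity is formally isomorphic to the only singular point of some Gorenstein projective variety with a Kawamata decomposition. Then an augmentation of $D^b(X)$ has a Kawamata decomposition if and only if $K_{-1}(X) = 0$.
\end{Thm}

For ODP's no cohomological assumption is needed. We prove in \S6:

\begin{Thm}[= Theorem~\ref{ODP}]
Let $X$ be a projective variety of dimension $n \ge 2$ whose singularities are $r$ ODP's. Let $\Lambda$ be Kawamata's $4$-dimensional algebra if $n$ is odd, and $k[t]/(t^2)$ if $n$ is even. Then the following are equivalent.
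\begin{enumerate}
\item An augmentation of $D^b(X)$ has a Kawamata decomposition.
\item An augmentation of $D^b(X)$ has a Kawamata decomposition with algebra $\Lambda^r$.
\item $K_{-1}(X) = 0$, and the map $HH_i(\Perf(X)) \to HH_i(D^b(X))$ of Hochschild homology groups over $\Q$ is injective for $i < 0$.
\end{enumerate}
For $n = 2,3$, they hold if and only if $X$ is maximally non-factorial and every global section of $\omega_X$ vanishes at every singular point.
\end{Thm}

In \S7 we give three examples. The first shows that in each dimension $n \ge 4$ there is a rational variety with one ODP and $K_{-1} = 0$ which has no Kawamata decomposition, even after modifications away from the ODP. The second shows that augmentations cannot be omitted from our theorems, nor be replaced by blowings up. The third gives a negative answer to the question in \cite{Ka} Remark 5.2 on the flatness assumption. Our existence statements concern augmentations; we do not decide whether $D^b(X)$ itself has a Kawamata decomposition for every maximally non-factorial $3$-fold with $H^{>0}(\cO_X) = 0$.

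Some ideas come from elsewhere. The word augmentation is taken from Alexeev and Kuznetsov, who glue one exceptional object to the derived category of a curve (\cite{AK}). The induction in \S4 is inspired by Efimov's embeddings of smooth and proper categories into categories with full exceptional collections (\cite{Efimov}). The condition on $\omega_X$ is a stable form of the obstruction of Kawatani and Okawa (\cite{KO}).

The base field is $k = \mathbf{C}$.

\section{Augmentations}

All triangulated categories and functors are enhanced. We regard them as $k$-linear stable $\infty$-categories, or equivalently as pretriangulated dg categories with quasi-functors. Thus cones are functorial, and $\RHom$ denotes the complex of morphisms. In an SOD $\langle \mathcal{C},\mathcal{E} \rangle$ we have $\RHom(\mathcal{E},\mathcal{C}) = 0$. For morphisms $f: C \to E$ and $f': C' \to E'$ from $\mathcal{C}$ to $\mathcal{E}$, there is a homotopy fiber product (\cite{KL} \S4)
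\begin{equation}\label{glue}
\RHom(\Cone f,\Cone f') \cong \RHom(C,C') \times_{\RHom(C,E')} \RHom(E,E').
\end{equation}

Let $Q$ be an object of a triangulated category $\D$. We {\em adjoin an object $G$ on the left along $Q$} by forming the glued category $\langle G,\D \rangle$, in which
\[
\RHom(G,G) = k, \qquad \RHom(G,A) = \RHom(Q,A), \qquad \RHom(A,G) = 0
\]
for $A \in \D$. Dually we {\em adjoin $H$ on the right along $Q$} by forming $\langle \D,H \rangle$, in which $H$ is exceptional and $\RHom(A,H) = \RHom(A,Q)$. Objects which are adjoined one after another on the same side along objects of $\D$ are mutually orthogonal.

Let $X$ be a Gorenstein projective variety. An {\em augmentation} of $D^b(X)$ is a pair $(\D,\cP)$ obtained from $(D^b(X),\Perf(X))$ in finitely many steps of the following kind: we adjoin an object on either side along an object of $\cP$, and we replace $\cP$ by the triangulated subcategory generated by $\cP$ and the new object. Thus
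\[
\D = \langle G_1,\dots,G_a,D^b(X),H_1,\dots,H_b \rangle.
\]
We denote by $\pr: \D \to D^b(X)$ the projection to the middle component.

\begin{Lem}\label{aug}
\begin{enumerate}
\item $\RHom(Q,A)$ and $\RHom(A,Q)$ have finite dimensional total cohomology for $Q \in \cP$ and $A \in \D$.
\item $A \in \cP$ if and only if $\pr A$ is perfect, and $\pr$ induces $\D/\cP \cong \Dsg(X)$.
\item $\Hom(A,B[p]) \to \Hom(\pr A,\pr B[p])$ is bijective for $\vert p \vert \gg 0$.
\item $\D$ is Karoubian and has a strong generator.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) holds for $D^b(X)$ because $X$ is projective and Gorenstein, and it is preserved at each step. The functor $\pr$ is the quotient by the adjoined objects, hence (2). There are morphisms $A \leftarrow A' \to \pr A$ whose cones are generated by the adjoined objects, so (3) follows from (1). The properties in (4) hold for $D^b(X)$ (\cite{Rouquier} Theorem 7.38), and they pass from the components of an SOD to the whole category.
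\end{proof}

A {\em Kawamata decomposition} of $\D$ with algebra $R$ is an SOD $\D = \langle T^{\perp},T \rangle$ such that $T^{\perp} \subset \cP$ and $T \cong D^b(R)$ for a finite dimensional algebra $R$.

\begin{Lem}\label{sat}
In a Kawamata decomposition, $T^{\perp}$ is two-sided saturated, $T \cap \cP = \Perf(R)$, and $\pr$ induces an equivalence $D^b(R)/\Perf(R) \cong \Dsg(X)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{aug}, $T^{\perp}$ is Karoubian with finite dimensional total $\Hom$ spaces. It has a strong generator, namely the projection of one for $\D$. Hence it is saturated, by \cite{BvdB} Theorem 1.3 applied to it and to its opposite.

The complex $\RHom(R,A)$ is bounded for every $A \in \D$, since it depends only on the component of $A$ in $T$. Taking skyscraper sheaves for $A$, we see that $\pr R$ is perfect. Conversely, if $b \in T \cap \cP$, then $\RHom(b,S)$ is bounded for all simple modules $S$, so that $b \in \Perf(R)$. Thus $\cP = \langle T^{\perp},\Perf(R) \rangle$, and the last assertion follows.
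\end{proof}

\section{$K$-theory and Hochschild homology}

We denote by $K$ the non-connective $K$-theory. We denote by $HH$, $HC$, $HC^-$ the Hochschild, cyclic and negative cyclic homology {\em over $\Q$}, and we write $HH(\ \cdot\ /k)$ for the theory over $k$. A functor is a {\em Morita equivalence} if it is fully faithful and every object of the target is a direct summand of an object of the image.

These invariants $E$ are unchanged by Morita equivalences, and a Verdier quotient gives a long exact sequence with boundary maps $\partial: E_{i+1}(\mathcal{C}/\mathcal{C}') \to E_i(\mathcal{C}')$. The Chern character $K \to HC^-$ and the Dennis trace $K \to HH$ commute with $\partial$ (\cite{BGT}, \cite{Keller1}, \cite{Schlichting}). We put $E(Y) = E(\Perf(Y))$ for a scheme $Y$, and similarly for an algebra. We have $K_i(R) = HH_i(R) = 0$ for $i < 0$ if $R$ is a finite dimensional algebra, and $K_{-1}(D^b(Y)) = 0$ if $Y$ is noetherian (\cite{Schlichting}).

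\begin{Thm}[\cite{Thomason} Theorem 2.1]\label{dense}
Let $\mathcal{C} \to \mathcal{C}'$ be a Morita equivalence. An object of $\mathcal{C}'$ comes from $\mathcal{C}$ if and only if its class in the Grothendieck group does.
\end{Thm}

For a finite dimensional algebra $R$ with radical $J$, let $\Perf(Y;R)$ be the category of perfect complexes of left $R \otimes \cO_Y$-modules, and put $E(Y;R) = E(\Perf(Y;R))$. Since $R \to R/J$ splits, we have $E(Y;R) = E(Y)^m \oplus E(Y;R,J)$, where $m$ is the number of simple modules.

\begin{Thm}[\cite{Goodwillie}]\label{Goodwillie}
For a variety $Y$, the Chern character is an isomorphism $K_i(Y;R,J) \to HC^-_i(Y;R,J)$, and the latter group is isomorphic to $HC_{i-1}(Y;R,J)$.
\end{Thm}

The theorem of \cite{Goodwillie} on nilpotent ideals is the affine case. The general case follows from the Mayer-Vietoris sequences for open coverings.

Hochschild homology satisfies the K\"unneth formula. An element $\xi \in \Hom(A,A[w])$ has a functorial class $[\xi] \in HH_{-w}$. For a separated noetherian scheme $Y$, the groups $HH_*(Y)$ are the hypercohomology of a complex of sheaves in non-negative homological degrees whose $0$-th homology is $\cO_Y$ (\cite{Keller2}). Hence there are natural maps
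\begin{equation}\label{edge}
HH_{-w}(Y) \to H^w(Y,\cO_Y),
\end{equation}
which send $[\xi]$ to $\tr \xi$ when $A$ is locally free. If $\dim Y = n$, then (\ref{edge}) is bijective for $w = n$, and $HH_{-w}(Y) = 0$ for $w > n$.

\section{Semi-orthogonal decomposition without vanishing assumptions}

Let $Y$ be a Gorenstein projective variety or the spectrum of one of its completed local rings. Let $R$ be a finite dimensional algebra and $S = R/J$. Let $F$ be a bounded complex of coherent left $R \otimes \cO_Y$-modules, and put $L = S \otimes^L_R F$. We call $(R,F)$ a {\em model} on $Y$ if the following conditions hold:
\begin{enumerate}
\item[(M1)] $F$ is perfect over $\cO_Y$, and $L$ is bounded.
\item[(M2)] $\Ext^p_R(S,S) \to \Ext^p_Y(L,L)$ is bijective for $p \gg 0$.
\item[(M3)] $L$ generates $\Dsg(Y)$, in the sense that every $A \in D^b(Y)$ with $\Ext^p(L,A) = 0$ for $p \gg 0$ is perfect.
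\end{enumerate}
Condition (M3) holds if the residue fields of all closed points lie in the thick subcategory generated by $L$ and $\Perf(Y)$, because such an $A$ then has finite injective dimension.

\begin{Thm}\label{main}
Let $X$ be a Gorenstein projective variety, and let $R$ be a finite dimensional algebra with $m$ simple modules.
\begin{enumerate}
\item Let $(R,F)$ be a model on $X$, and let the cohomology of the cone of $\RHom_R(S,S) \to \RHom_X(L,L)$ lie in $l$ consecutive degrees. Then there is an augmentation of $D^b(X)$ by at most $2ml$ objects which has a Kawamata decomposition $\langle T^{\perp},T \rangle$ with algebra $R$. The category $T^{\perp}$ is two-sided saturated.
\item If an augmentation of $D^b(X)$ has a Kawamata decomposition with algebra $R$, then there is a model $(R,F)$ on $X$.
\end{enumerate}
\end{Thm}

Let $S_1,\dots,S_m$ be the simple right $R$-modules, with projective covers $P_i$ and injective hulls $I_i$. For $b \in D^b(R)$ we put $b_i = \RHom(P_i,b)$, so that $\RHom(b,I_i) = b_i^*$. We define the {\em defect} of a functor $\Phi: D^b(R) \to \D$ by
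\[
W(a,b) = \Cone\bigl(\RHom(a,b) \to \RHom(\Phi a,\Phi b)\bigr).
\]
We say that $W$ {\em lies in} $[s,t]$ if the cohomology of every $W(S_i,S_j)$ lies in these degrees. The same then holds for $W(a,b)$ for all modules $a,b$, by induction on their lengths. The following lemma shortens the interval by one.

\begin{Lem}\label{step}
Let $(\D,\cP)$ be an augmentation, and let $\Phi: D^b(R) \to \D$ be a functor such that $\Phi P_i, \Phi I_i \in \cP$ for all $i$. Assume that its defect lies in $[s,t]$ with $s \le t$. Then, after adjoining $2m$ objects to $\D$, there is a functor $\Phi''$ with $\pr \Phi'' \cong \pr \Phi$ whose defect lies in $[s+2,t+1]$.
\end{Lem}

\begin{proof}
{\em Step 1.} We adjoin objects $G_i$ on the left, to $D^b(R)$ along the $P_i$ and to $\D$ along the $\Phi P_i$. Then $\Phi$ extends to a functor between the enlarged categories which fixes the $G_i$. Let $\sigma b = \bigoplus_i G_i \otimes b_i$, with the evaluation morphism $\sigma b \to b$. The map $\RHom(\sigma a,\sigma b) \to \RHom(\sigma a,b)$ is an isomorphism. Hence $b \mapsto \Cone(\sigma b \to b)$ is fully faithful by (\ref{glue}).

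We put $\Phi' b = \Cone(\sigma b \to \Phi b)$, and denote its defect by $W'$. Comparing (\ref{glue}) in the two enlarged categories, we obtain a distinguished triangle
\begin{equation}\label{W'}
W'(S_i,b) \to W(S_i,b) \to W(P_i,b) \to W'(S_i,b)[1]
\end{equation}
whose middle arrow is induced by $P_i \to S_i$. Thus $W'(S_i,b) \cong W(P_iJ,b)[-1]$, and $W'$ lies in $[s+1,t+1]$.

By construction $\RHom(G_i,\Phi' b) \cong W(P_i,b)$. Moreover $\RHom(\Phi' S_i,G_j) = 0$ for $i \ne j$, while $\RHom(\Phi' S_i,G_i)$ is spanned by the canonical morphism $\delta_i: \Phi' S_i \to G_i[1]$. The last arrow of (\ref{W'}) is the composition with $\delta_i$.

\vskip 1pc

{\em Step 2.} We consider the maps
\[
\Hom(G_i,\Phi' I_j[t]) \xrightarrow{\ \circ\,\delta_i\ } H^{t+1}W'(S_i,I_j) \to H^{t+1}W'(S_i,I_j/S_j).
\]
The first is surjective because $H^{t+1}W(S_i,I_j) = 0$. The second is surjective because $H^{t+2}W'(S_i,S_j) = 0$. We choose a subspace $U_{ij}$ of the first term which is mapped isomorphically onto the last, and put
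\[
Q_j = \Cone\Bigl(\bigoplus_i G_i \otimes U_{ij}[-t] \to \Phi' I_j\Bigr).
\]
Since $\pr Q_j \cong \pr \Phi I_j$ is perfect, we may adjoin objects along the $Q_j$. Let $V_{ij}$ be the cone of the composite map $\RHom(S_i,I_j) \to \RHom(\Phi' S_i,Q_j)$. By the last paragraph of Step 1,
\[
V_{ij} \cong \Cone\bigl(U_{ij}[-t-1] \to W'(S_i,I_j)\bigr).
\]

\vskip 1pc

{\em Step 3.} We adjoin objects $H_j$ on the right, to $D^b(R)$ along the $I_j$ and to the target of $\Phi'$ along the $Q_j$. Using the morphisms $\Phi' I_j \to Q_j$, we extend $\Phi'$ to a functor which fixes the $H_j$. Let $\tau b = \bigoplus_j H_j \otimes b_j$, with the coevaluation morphism $b \to \tau b$. The map $\RHom(\tau a,\tau b) \to \RHom(a,\tau b)$ is an isomorphism, so that $b \mapsto \Cone(b \to \tau b)[-1]$ is fully faithful.

We put $\Phi'' b = \Cone(\Phi' b \to \tau b)[-1]$, and denote its defect by $W''$. Comparing (\ref{glue}) again, we obtain
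\[
W''(S_i,S_j)[1] \cong \Cone\bigl(W'(S_i,S_j) \to V_{ij}\bigr)
\cong \Cone\bigl(U_{ij}[-t-1] \to W'(S_i,I_j/S_j)\bigr),
\]
where the first arrow is induced by $S_j \subset I_j$. By the choice of $U_{ij}$, the last complex has cohomology only in $[s+1,t]$. Hence $W''$ lies in $[s+2,t+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By (M1), $\Phi_0 = \bullet \otimes^L_R F$ is a functor $D^b(R) \to D^b(X)$, and the $\Phi_0 P_i$ are perfect. Its defect is bounded by (M2). Thus $\Ext^p(L,\Phi_0 I_i) = 0$ for $p \gg 0$, and the $\Phi_0 I_i$ are perfect by (M3). Applying Lemma~\ref{step} at most $l$ times, we obtain an augmentation $\D$ and a fully faithful functor $\Phi: D^b(R) \to \D$ with $\pr \Phi \cong \Phi_0$. Let $T$ be its image.

For $A \in \D$, the complex $\Psi A = \RHom(\Phi R,A)$ belongs to $D^b(R)$ by Lemma~\ref{aug} (1). The natural map
\[
\RHom(\Phi b,A) \to \RHom_R(b,\Psi A)
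\]
is an isomorphism if $b$ is perfect. For any $b \in D^b(R)$ and $\nu \gg 0$, a truncated projective resolution gives a morphism from a perfect complex to $b$ whose cone is $N[\nu]$ for a module $N$. The complexes $\RHom(\Phi S_i,A)$ are bounded below by Lemma~\ref{aug} (3). Hence for $N[\nu]$ both sides have no cohomology in degrees $< \nu - c$, where $c$ depends only on $A$. It follows that the map is an isomorphism for all $b$. Thus $\Psi$ is right adjoint to $\Phi$, and $\D = \langle T^{\perp},T \rangle$.

If $A \in T^{\perp}$, then $\Ext^p(L,\pr A) = 0$ for $p \gg 0$ by Lemma~\ref{aug} (3). Hence $A \in \cP$ by (M3). The saturatedness follows from Lemma~\ref{sat}.

\vskip 1pc

(2) Let $\Phi_0: D^b(R) \cong T \to D^b(X)$ be the restriction of $\pr$. By Lemma~\ref{sat}, $F = \Phi_0 R$ is a perfect complex, and $R$ acts on it. The natural morphism $b \otimes^L_R F \to \Phi_0 b$ is an isomorphism for perfect $b$. On modules, both sides are bounded above uniformly, so it is an isomorphism for all $b$ by truncation as above. This gives (M1), and Lemma~\ref{aug} (3) gives (M2). Since $\D$ is generated by the $S_i$ and $\cP$, the objects $L$ and $\Perf(X)$ generate $D^b(X)$ as a thick subcategory. This gives (M3).
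\end{proof}

\begin{Rem}
Under the assumptions of \cite{Ka} Theorem 5.1, $L$ is a sheaf by flatness, and $\Phi_0$ is fully faithful because $\RHom(F,F) = R$. Condition (M3) follows from the assumptions (3) and (4) there by \cite{Orlov1} Proposition 1.21. Thus $l = 0$, and no object is adjoined.
\end{Rem}

\section{From formal neighborhoods to the variety}

We begin with necessary conditions.

\begin{Prop}\label{nec}
Let $X$ be a projective variety, let $R$ be a finite dimensional algebra, and let $T \subset D^b(R)$ be a thick subcategory containing $R$. Assume that a functor $T \to D^b(X)$ sends $R$ to a perfect complex and induces a Morita equivalence $T/\Perf(R) \to \Dsg(X)$. Then $K_{-1}(X) = 0$, and $HH_i(X) \to HH_i(D^b(X))$ is injective for $i < 0$.

In particular, these conditions hold if $X$ is Gorenstein and an augmentation of $D^b(X)$ has a Kawamata decomposition.
\end{Prop}

\begin{proof}
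For $E = K$ or $HH$, there is a commutative diagram
\[
\begin{CD}
E_{i+1}(T/\Perf(R)) @>{\partial}>> E_i(R) \\
@V{\cong}VV @VVV \\
E_{i+1}(\Dsg(X)) @>{\partial}>> E_i(X).
\end{CD}
\]
The lower arrow is zero for $i < 0$, because $E_i(R) = 0$. Hence $E_i(X) \to E_i(D^b(X))$ is injective, and we recall that $K_{-1}(D^b(X)) = 0$. The last assertion follows from Lemma~\ref{sat}.
\end{proof}

Let $X$ be a Gorenstein projective variety with isolated singularities. Let $Z$ be its singular locus, and let $V = \coprod_{P \in Z} \Spec \hat{\cO}_{X,P}$. We fix a finite dimensional algebra $R$. For $Y = X$ or $V$, let $\B(Y)$ be the category of bounded complexes of coherent $R \otimes \cO_Y$-modules which satisfy (M1). It contains $\Perf(Y;R)$. On the regular scheme $Y^{\circ} = Y \setminus Z$, every $F \in \B(Y)$ is perfect over $R \otimes \cO_Y$. Indeed $S \otimes^L_R F \otimes^L k(x)$ is bounded for $x \in Y^{\circ}$, so the minimal projective resolution of $F_x$ is finite.

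A subscript $Z$ will denote the subcategory of objects supported on $Z$. The categories $\B_Z$ and $\Perf_Z$ are the same for $X$ and for $V$. The following is a variant of the results of \cite{Orlov2}.

\begin{Lem}\label{Morita}
The functor $\B_Z/\Perf_Z \to \B(Y)/\Perf(Y;R)$ is a Morita equivalence for $Y = X,V$. Hence so is the completion functor $\B(X)/\Perf(X;R) \to \B(V)/\Perf(V;R)$.
\end{Lem}

\begin{proof}
Let $C_{\nu}$ be the sum over $P \in Z$ of the Koszul complexes on the $\nu$-th powers of a system of parameters at $P$, extended by zero. There are triangles $J_{\nu} \to \cO_Y \to C_{\nu}$ of perfect complexes, and
\[
\operatorname{colim}_{\nu} \Hom(F \otimes J_{\nu},F') = \Hom(F \vert_{Y^{\circ}},F' \vert_{Y^{\circ}})
\]
for $F,F' \in \B(Y)$. Hence a morphism from $N \in \Perf(Y;R)$ to an object of $\B_Z$ factors through some $N \otimes C_{\nu} \in \Perf_Z$. This proves the full faithfulness.

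For $F \in \B(Y)$, we take $N \in \Perf(Y;R)$ and a morphism $N \to F$ whose cone lies in very negative degrees. It splits over $Y^{\circ}$, since $F$ is perfect there. Thus $F \otimes J_{\nu} \to F$ factors through $N$ for $\nu \gg 0$. Therefore $F$ is a direct summand of $F \otimes C_{\nu} \in \B_Z$ in the quotient category.
\end{proof}

By the lemma, an object $\hat F \in \B(V)$ defines an object of the idempotent completion of $\B(X)/\Perf(X;R)$. We put
\[
o(\hat F) = \partial [\hat F] \in K_{-1}(X;R).
\]

\begin{Prop}\label{global}
Let $(R_P,\hat F_P)$ be a model on $\Spec \hat{\cO}_{X,P}$ for each $P \in Z$, and extend $\hat F_P$ by zero to $V$. If $o(\hat F_P) = 0$ in $K_{-1}(X;R_P)$ for all $P$, then there is a model on $X$ with algebra $\prod_P R_P$.
\end{Prop}

\begin{proof}
By the long exact sequence, $[\hat F_P]$ comes from $K_0(\B(X))$. By Theorem~\ref{dense}, there is $F_P \in \B(X)$ whose completion is isomorphic to $\hat F_P$ modulo $\Perf(V;R_P)$. Then $F = \bigoplus_P F_P$ satisfies (M1). For $A,B \in D^b(X)$ and $p \gg 0$, we have $\Ext^p_X(A,B) \cong \Ext^p_V(\hat A,\hat B)$. These groups do not change for $p \gg 0$ when $\hat A$ and $\hat B$ are modified by morphisms with perfect cones. Hence (M2) and (M3) follow from the same conditions for the $\hat F_P$.
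\end{proof}

\begin{Thm}\label{local}
Let $X$ be a Gorenstein projective variety with isolated singularities such that $HH_i(X/k) = 0$ for $i \le -2$. Assume that, for each singular point $P$, there is a Gorenstein projective variety $X_P$ with exactly one singular point, formally isomorphic to $P$, such that $D^b(X_P)$ has a Kawamata decomposition. Then an augmentation of $D^b(X)$ has a Kawamata decomposition if and only if $K_{-1}(X) = 0$.
\end{Thm}

\begin{proof}
The condition is necessary by Proposition~\ref{nec}. Conversely, the proof of Theorem~\ref{main} (2) gives a model $(R_P,F_P)$ on $X_P$ such that $L$ and the perfect complexes generate $D^b(X_P)$ as a thick subcategory. Its completion is therefore a model on $\Spec \hat{\cO}_{X,P}$. By Proposition~\ref{global} and Theorem~\ref{main}, it is enough to show that $K_{-1}(X;R) = 0$ for any $R$.

By the K\"unneth formula, the Hochschild homology of $\Perf(X;R)$ over $k$ vanishes in degrees $\le -2$. The Hochschild complex over $k$ is obtained from the one over $\Q$, which is bounded below, by the base change $HH(k) \to HH_0(k) = k$. This base change preserves the lowest non-zero homology group. Hence $HH_i(X;R) = 0$ for $i \le -2$, and so $HC_{-2}(X;R) = 0$. By Theorem~\ref{Goodwillie}, $K_{-1}(X;R) = K_{-1}(X)^m = 0$.
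\end{proof}

\begin{Rem}
By \cite{KP}, the local assumption holds for the anti-canonical cones over projective spaces, smooth quadrics and del Pezzo surfaces of degree at least $5$.
\end{Rem}

\section{Varieties with ordinary double points}

Let $X$ be a projective variety of dimension $n \ge 2$ whose singularities are $r$ ODP's. We put
\[
\Lambda = k[t]/(t^2) \quad (n \text{ even}), \qquad
\Lambda = \begin{pmatrix} k & kt \\ kt & k \end{pmatrix} \bmod t^2 \quad (n \text{ odd}).
\]

\begin{Thm}\label{ODP}
The following are equivalent.
\begin{enumerate}
\item An augmentation of $D^b(X)$ has a Kawamata decomposition.
\item An augmentation of $D^b(X)$ has a Kawamata decomposition with algebra $\Lambda^r$.
\item $K_{-1}(X) = 0$, and $HH_i(X) \to HH_i(D^b(X))$ is injective for $i < 0$.
\end{enumerate}
If $n = 2$ or $3$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $X$ is maximally non-factorial, and every global section of $\omega_X$ vanishes at every singular point.
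\end{enumerate}
\end{Thm}

The algebra $\Lambda$ is the quotient of the path algebra of an oriented cycle, with one or two vertices, by the paths of length $2$. Suppose that we are given exact sequences of coherent sheaves
\begin{equation}\label{ext}
\begin{aligned}
&0 \to M_1 \to F_1 \to M_1 \to 0 && (n \text{ even}), \\
&0 \to M_2 \to F_1 \to M_1 \to 0, \quad 0 \to M_1 \to F_2 \to M_2 \to 0 && (n \text{ odd}).
\end{aligned}
\end{equation}
Then the arrows act on $F = \bigoplus_i F_i$ by the surjections followed by the inclusions. The periodic resolutions of the simple modules show that $F$ is flat over $\Lambda$ with $S_i \otimes_{\Lambda} F = M_i$. The functor $\bullet \otimes_{\Lambda} F$ sends the non-split extensions of simple modules to (\ref{ext}).

We first compute the group which contains the obstruction. Let $\Lambda_{\Q}$ be the obvious $\Q$-form of $\Lambda$, and let
\[
\mathcal{W} = \{w \ge 1 \mid w \equiv n-1 \pmod 2\}.
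\]
For $w \in \mathcal{W}$, let $\theta_w \in \Ext^w_{\Lambda_{\Q}}(S_1,S_1)$ be the product of $w$ consecutive non-split extensions. The tensor product over $\Lambda_{\Q}$ is a functor
\begin{equation}\label{pair}
D^b(\Lambda_{\Q}) \otimes_{\Q} \Perf(Y;\Lambda) \to \Perf(Y).
\end{equation}
By pairing the Dennis trace with the class $[\theta_w] \in HH_{-w}(D^b(\Lambda_{\Q}))$, we obtain maps
\[
c_w: K_i(Y;\Lambda) \to HH_{i-w}(Y), \qquad c_w([F]) = [\theta_w \otimes F].
\]

\begin{Lem}\label{ghost}
If $K_{-1}(X) = 0$, then the $c_w$ give an isomorphism
\[
K_{-1}(X;\Lambda) \cong \bigoplus_{w \in \mathcal{W}} HH_{-w-1}(X).
\]
\end{Lem}

\begin{proof}
We use the normalized Hochschild complex of $\Lambda_{\Q}$ relative to the subalgebra spanned by the vertices. It is graded by the length of paths. The part of length $w > 0$ consists of two copies of the space spanned by the closed paths of length $w$, in degrees $w$ and $w-1$. The differential is $1 - \rho$ and Connes' operator is $B = \sum_{i=0}^{w-1} \rho^i$, where $\rho$ is $(-1)^{w-1}$ times the rotation. The $\rho$-invariants have dimension $1$ if $w \in \mathcal{W}$, and vanish otherwise.

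Hence the relative part of the mixed complex is quasi-isomorphic to the one with zero differential and with basis $x_w$ and $y_w = Bx_w$ for $w \in \mathcal{W}$, where $\deg y_w = w$. This is a free module over $\Q[B]/(B^2)$. By Theorem~\ref{Goodwillie} and the K\"unneth formula, the coefficients of the $y_w$ in the Dennis trace give an isomorphism
\[
K_{-1}(X;\Lambda) = K_{-1}(X;\Lambda,J) \cong \bigoplus_{w \in \mathcal{W}} HH_{-w-1}(X) \otimes y_w.
\]
Since $HH_w(\Lambda_{\Q}) = \Q y_w$, the map $c_w$ is the coefficient of $y_w$ multiplied by the rational number $\langle [\theta_w],y_w \rangle$. This number does not depend on the variety. It remains to find one example in which $c_w \ne 0$.

Let $Y$ be an abelian variety of dimension $w$, and let $\eta_i$ ($i \in \mathbf{Z}/w$) be a basis of $H^1(\cO_Y)$. Let $\xi \in \Ext^1(\cO_Y^w,\cO_Y^w)$ have the entry $\eta_i$ from the $i$-th summand to the $(i+1)$-th, and no other entries. If $n$ is even, we put $M_1 = \cO_Y^w$. If $n$ is odd, then $w$ is even, and we let $M_1$ and $M_2$ be the sums of the odd and the even summands. Then $\xi$ defines sequences (\ref{ext}), hence an object $F \in \Perf(Y;\Lambda)$. The image of $c_w([F])$ under (\ref{edge}) is the trace of $\pm \xi^w$ on $M_1$. This is $\pm (\operatorname{rank} M_1)\, \eta_1 \cdots \eta_w$, because the cyclic permutations which occur are even. It is not zero.
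\end{proof}

\begin{proof}[Proof of Theorem~\ref{ODP}]
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{nec}.

We construct a model on $V_P = \Spec \hat{\cO}_{X,P}$. By Kn\"orrer periodicity, $\Dsg(V_P)$ is semi-simple (\cite{Ka} \S4). If $n$ is even, its only indecomposable object is $M_1 \cong M_1[1]$. If $n$ is odd, there are two, $M_1 \cong M_1[2]$ and $M_2 \cong M_1[1]$. Their endomorphism rings are $k$. We represent them by indecomposable maximal Cohen-Macaulay modules, so that $\Ext^p(M_i,M_j) = \Hom_{\Dsg}(M_i,M_j[p])$ for $p > 0$ (\cite{Orlov1} Proposition 1.21).

We take non-split sequences (\ref{ext}). Their classes are isomorphisms in $\Dsg(V_P)$, so the middle terms are perfect. The resulting flat $\Lambda$-module $\hat F_P$ thus satisfies (M1). For $p > 0$, the spaces $\Ext^p_{\Lambda}(S_i,S_j)$ and $\Ext^p(M_i,M_j)$ have the same dimension, $0$ or $1$, and are spanned by the products of the extension classes. This gives (M2). Condition (M3) follows from the semi-simplicity.

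Assume that $K_{-1}(X) = 0$. The functor (\ref{pair}) extends to a functor $D^b(\Lambda_{\Q}) \otimes_{\Q} \B(X) \to D^b(X)$, and similarly on $V$. The naturality of the boundary maps gives
\begin{equation}\label{co}
c_w(o(\hat F_P)) = \pm \partial [\theta_w \otimes \hat F_P],
\end{equation}
where $\partial: HH_{-w}(\Dsg(V)) \cong HH_{-w}(\Dsg(X)) \to HH_{-w-1}(X)$.

If (3) holds, then this map $\partial$ is zero. Hence $o(\hat F_P) = 0$ for all $P$ by Lemma~\ref{ghost}. Proposition~\ref{global} and Theorem~\ref{main} now give (2).

\vskip 1pc

Let $n = 2$ or $3$. Then $K_{-1}(X) = 0$ if and only if $X$ is maximally non-factorial (\cite{KPS} \S3), and we assume this. The only summand in Lemma~\ref{ghost} which may be non-zero is $HH_{-n}(X) = H^n(X,\cO_X)$, for $w = n-1$. We put
\[
\xi = \theta_{n-1} \otimes \hat F_P \in \Ext^{n-1}(M_1,M_1), \qquad e_P = \partial[\xi] \in H^n(X,\cO_X).
\]
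Condition (3) implies that all $e_P$ vanish, and by (\ref{co}) their vanishing implies (2). Thus it is enough to prove that $e_P = 0$ if and only if all sections of $\omega_X$ vanish at $P$.

The quotient $\mathcal{Q} = D^b(V)/\Perf_Z(V)$ has the subcategories $D^b_Z(V)/\Perf_Z(V)$ and $\Perf(V)/\Perf_Z(V)$. The functor $\mathcal{Q} \to \Dsg(V)$ is a Morita equivalence on the first (\cite{Orlov2}) and zero on the second. The functor $\mathcal{Q} \to D^b(V^{\circ})$ is zero on the first and a Morita equivalence on the second. Hence $HH_*(\mathcal{Q}) = HH_*(\Dsg(V)) \oplus HH_*(V^{\circ})$. The class $[\xi]$ comes from $D^b(V)$, so the boundaries of its two components in $HH_{-n}(\Perf_Z(V))$ are opposite. By (\ref{edge}), $e_P$ is therefore, up to sign, the image in $H^n(X,\cO_X)$ of
\[
\gamma = \tr(\xi \vert_{V_P^{\circ}}) \in H^{n-1}(V_P^{\circ},\cO) = H^n_P(\cO_X).
\]

The module $M_1$ has rank $1$ and depth $n$. Hence it is invertible on $V_P^{\circ}$, and the restriction $\Ext^{n-1}(M_1,M_1) \to H^{n-1}(V_P^{\circ},\cO)$ is injective. Thus $\gamma \ne 0$. Since $\Ext^{n-1}(M_1,M_1)$ has length $1$, the maximal ideal kills $\gamma$. Therefore $\gamma$ spans the socle of $H^n_P(\cO_X)$.

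By Serre duality and local duality, the map $H^n_P(\cO_X) \to H^n(X,\cO_X)$ is dual to $H^0(X,\omega_X) \to \hat{\omega}_{X,P}$, and the socle is dual to the fiber $\omega_X \otimes k(P)$. So the linear form $e_P$ on $H^0(X,\omega_X)$ is a non-zero multiple of the evaluation at $P$.
\end{proof}

For ODP's the flatness assumption of \cite{Ka} can also be removed after an augmentation:

\begin{Cor}\label{nonflat}
Let $F$ be a perfect complex on $X$ with $\Hom(F,F[p]) = 0$ for $p \ne 0$. Assume that the localizing subcategory of $D(\mathrm{Qcoh}(X))$ generated by $F$ contains an object $L \in D^b(X)$ which is not perfect at any singular point. Then an augmentation of $D^b(X)$ has a Kawamata decomposition with algebra $\Lambda^r$.
\end{Cor}

\begin{proof}
Let $R = \End(F)$. The functor $\Phi = \bullet \otimes^L_R F$ is fully faithful on the unbounded derived category, and $L \cong \Phi(\RHom(F,L))$. Let $T \subset D^b(R)$ consist of the $b$ such that $\Phi b$ is bounded. A morphism from a perfect complex on $X$ to $\Phi b$ factors through the image of a sufficiently long truncated projective resolution of $b$. Hence $T/\Perf(R) \to \Dsg(X)$ is fully faithful. Its image contains $L$, so it is a Morita equivalence by the description of the $\Dsg(V_P)$. Proposition~\ref{nec} gives condition (3) of the theorem.
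\end{proof}

\section{Examples}

\subsection{Rational varieties}

We show that, for each $n \ge 4$, there is a rational $n$-fold with one ODP and $K_{-1} = 0$ which does not satisfy the conditions of Theorem~\ref{ODP}.

Let $\Sigma_0$ be a general quartic surface which contains a given line and is singular at a given point $P$ of it. Alternatively, let $\Sigma_0$ be a general quintic $3$-fold containing a plane, and let $P$ be one of its $16$ ODP's. Let $Y$ be the blowing up of the ambient projective space at the other singular points, and let $\Sigma \subset Y$ be the strict transform. The line, or the plane, generates the local class group at $P$, so that $K_{-1}(\Sigma) = 0$. The section of $\omega_{\Sigma}$ does not vanish at $P$. By Theorem~\ref{ODP}, the map $HH_i(\Sigma) \to HH_i(D^b(\Sigma))$ has a kernel for some $i < 0$.

Let $X$ be the blowing up of $Y \times \mathbf{P}^1$ along $\Sigma \times \{0\}$. If $f = 0$ is the equation of $\Sigma$ at $P$, then the only singularity of $X$ is the ODP $f = uv$. The blowing up formula (\cite{KPS} Theorem 5.1) gives $D^b(X) = \langle D^b(\Sigma),D^b(Y \times \mathbf{P}^1) \rangle$, compatibly with perfect complexes. Hence $K_{-1}(X) = 0$, and $HH_i(X) \to HH_i(D^b(X))$ has a kernel. Since $X$ is a divisor in a $\mathbf{P}^1$-bundle over $Y \times \mathbf{P}^1$, we can repeat the construction and reach every dimension $n \ge 4$.

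Let $g: X' \to X$ be a projective birational morphism which is an isomorphism over a neighborhood of the ODP, with $X'$ smooth elsewhere. The functors $Lg^*$ and $Rg_*$ preserve bounded and perfect complexes, and $Rg_*Lg^* \cong \mathrm{Id}$. Hence the kernel persists on $X'$, and no augmentation of $D^b(X')$ has a Kawamata decomposition.

\subsection{A blowing up of an abelian $3$-fold}

Let $C$ be an elliptic curve and $A = C^3$. Let $X$ be the blowing up of $A$ along $(C \times 0 \times 0) \cup (0 \times C \times 0)$. It has one ODP $P$, with equation $xy = zu$. Each component of the exceptional divisor $E$ generates $\Cl(\hat{\cO}_{X,P})$. The sections of $\omega_X = \cO_X(E)$ vanish along $E$, which contains $P$. By Theorem~\ref{ODP}, an augmentation of $D^b(X)$ has a Kawamata decomposition with Kawamata's algebra.

On the other hand, let $X' \to X$ be a modification away from $P$ as above, possibly the identity, and let $h: X' \to A$ be the projection. We show that $D^b(X')$ has no Kawamata decomposition. The argument uses the rigidity under $\Pic^0$, as in \cite{KO}.

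Suppose that there is one, and let $F \in T$ correspond to $R$. Since $\Ext^1(F,F) = 0$, cohomology and base change show that $F \otimes h^*\alpha \cong F$ for $\alpha$ in a Zariski neighborhood of the origin of $\Pic^0(A)$, and hence for all $\alpha$. A coherent sheaf on $A$ which is invariant under all these twists has finite support. Otherwise, pulling it back to the normalization of a curve in its support and taking determinants, we would find that a fixed power of every $\alpha$ is trivial on that curve.

We apply this to the cohomology sheaves of $Rh_*(F \otimes H)$ for a sufficiently ample $H$. It follows that $F$, and hence every object of $T$, is supported on finitely many fibers of $h$. Near $P$ these fibers have dimension at most $1$. So every object of $T$ has trivial determinant in $\Cl(\hat{\cO}_{X,P})$. But the structure sheaf of a component of $E$ has non-trivial determinant, which contradicts Lemma~\ref{sat}.

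\subsection{A sheaf which is not flat}

We show that the functor $\Phi = \bullet \otimes^L_R F$ may be unbounded when all assumptions of \cite{Ka} Theorem 5.1 hold except the flatness.

Let $X_0 \subset \mathbf{P}^4$ be the cone over $\mathbf{P}^1 \times \mathbf{P}^1$. Let $G$ be the locally free sheaf of \cite{Ka} \S7.1, so that $\RHom(G,G) = \Lambda$ and $L = \cO(-1,0) \oplus \cO(0,-1)$ lies in the category generated by $G$. Let $\pi: X_1 \to X_0$ be the blowing up of a subscheme $\Spec k[z]/(z^2)$ of the smooth locus. Its exceptional divisor is $E = \mathbf{P}^2 \times \Spec k[z]/(z^2)$, with normal bundle $\cO(-1)$. Hence
\[
\RHom(\cO_E,\cO_E) = k[z]/(z^2), \qquad \RHom(\cO_E,\pi^*G) = 0,
\]
and $\RHom(\pi^*G,\cO_E)$ is concentrated in degree $0$.

Along a line in $E$, the variety $X_1$ has the equation $z^2 = xu$. Let $g: X \to X_1$ be the blowing up of this line. Then $Rg_*\cO_X = \cO_{X_1}$, and $X$ has one ODP as its only singularity. The sheaf $F = g^*(\pi^*G \oplus \cO_E)$ is perfect and satisfies $\Hom(F,F[p]) = 0$ for $p \ne 0$. The category generated by $F$ contains the maximal Cohen-Macaulay generator $g^*\pi^*L$ of $\Dsg(X)$.

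The sheaf $N = \cO_{E_{\mathrm{red}}}$ has a left resolution by copies of $\cO_E$. Thus $Lg^*N \cong \Phi b$ for $b = \RHom(\pi^*G \oplus \cO_E,N) \in D^b(R)$. But $N$ is not perfect along the singular line, so its derived fibers there are unbounded. Since $X$ is smooth above this line, $Lg^*N$ is unbounded.

\end{document}
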